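\documentclass[pra,twocolumn,secnumarabic,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Environment-induced work extraction for arbitrary entanglers, and its ultimate limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When one of two entangled cavities is monitored in the coherent-state basis, the other can deliver work. For two thermal modes coupled by a two-mode squeezer, Ovali \textit{et al.} found $W=\tanh^2\! r\times\bar n\hbar\omega$ at low temperature. We obtain the corresponding law for every entangling unitary, Gaussian or not, on any finite number of modes. The coefficient is $F-m_b$. Here $m_b$ is the number of monitored modes, and $F$ is the Fisher information of the record about the input amplitudes, plus the weight of outcomes that cannot occur at zero temperature. Our main result is that this formula, maximized over single-copy measurements, is the ultimate limit: no joint measurement on any number of copies improves the coefficient, however fast that number grows as the temperature falls. The statement does not extend to the next order, where we show that joint measurements can gain an amount proportional to $\bar n k_BT$. In general the work is not fixed by the entanglement. What survives is a sharp bound on the sum of the works obtained in the two directions, which the two-mode squeezer saturates.
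\end{abstract}
\maketitle

Information about a system can be traded for work~\cite{maruyama}. The information need not come from the system itself. If an engine is correlated with an ancilla, a measurement on the ancilla lowers the entropy of the engine, and the deficit can be converted into work while the engine returns to equilibrium. The gain is governed by the classical correlations between the two parties~\cite{manzano,morris}. For light, such engines have been studied mostly with Gaussian states and Gaussian measurements~\cite{brunelli,cuzminschi,kua}.

Let us fix the setting. An engine cavity $a$ holds $m_a$ modes and a monitored cavity $b$ holds $m_b$ modes. All $m=m_a+m_b$ modes have frequency $\omega$ and start in equilibrium at temperature $T$. We write
\begin{equation}
\ell=\frac{\hbar\omega}{k_BT},\qquad x=e^{-\ell},\qquad \bar n=\frac{x}{1-x}.
\end{equation}
A temperature-independent unitary $U$, the \textit{entangler}, prepares
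\begin{equation}
\rho=\sum_{\bf n} w_{\bf n}\,U|{\bf n}\rangle\langle{\bf n}|U^\dagger ,\qquad w_{\bf n}=(1-x)^m x^{|{\bf n}|},
\label{rho}
\end{equation}
where ${\bf n}$ runs over the Fock basis and $|{\bf n}|$ is the total photon number. A measurement $M$ on $b$ gives a record $Z$ and leaves $a$ with average entropy $S(a|Z)$. Following Ref.~\cite{ovali}, the work is the entropy deficit relative to the rethermalized engine,
\begin{equation}
W(M)=k_BT\,[\,m_a\,g(\bar n)-S(a|Z)\,],
\label{work}
\end{equation}
with $g(y)=(y+1)\ln(y+1)-y\ln y$.

Ovali, Ullah, G\"unay and Tasgin~\cite{ovali} proposed that the environment itself supplies the measurement. Its pointer states are coherent states~\cite{zurek}, so they model it as heterodyne detection. For $m_a=m_b=1$ and a two-mode squeezer with parameter $r$, they obtained the low-temperature law of environment-induced work extraction (EIWE),
\begin{equation}
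W=\xi(r)\,\bar n\hbar\omega,\qquad \xi(r)=1-\frac{2}{1+\cosh 2r}=\tanh^2 r .
\label{old}
\end{equation}
They also point out that the states met in nature need not be Gaussian.

For Gaussian states much more is known. Heterodyne detection is the best of all measurements on the state behind Eq.~(\ref{old})~\cite{pirandola}. Minimizing $S(a|Z)$ is a problem of entanglement of formation~\cite{koashi}, and this problem has recently been solved, additivity included, for two-mode~\cite{adesso} and multimode~\cite{gao} Gaussian states.

For general states there is an obstacle. Entanglement of formation is not additive~\cite{shor,hastings}, so joint measurements on many copies can yield more work per copy, and the optimum is a regularized quantity~\cite{morris}. Two results on weak noise come closest to removing this obstacle. Amosov, Holevo and Werner~\cite{ahw} proved leading-order additivity of the minimal output entropy for a fixed number of channels. In our setting such an expansion requires far fewer than $1/x$ copies. A very recent work~\cite{lownoise} proves exact additivity for channels close enough to the identity, and where it applies it gives more than a leading-order statement. Cooling, however, does not in general make the channel from $b$ to $a$ nearly noiseless. We will see that exact additivity can fail at all low temperatures.

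Everything so far is known. We now ask two questions. What replaces Eq.~(\ref{old}) for an arbitrary entangler? And how much could be extracted if the environment were replaced by the best possible demon?

Both answers involve only the images of the vacuum and of the $m$ one-photon states,
\begin{equation}
|\psi\rangle=U|{\bf 0}\rangle,\qquad |\phi_j\rangle=U|1_j\rangle .
\end{equation}
For a measurement $M=\{M_z\}$ on $b$, put $q_z=\langle\psi|M_z|\psi\rangle$. We call an outcome \textit{bright} if $q_z>0$ and \textit{dark} if $q_z=0$. Define
\begin{equation}
F(M)=\sum_{j=1}^m\Big[\sum_{z\,\rm bright}\!\frac{|\langle\psi|M_z|\phi_j\rangle|^2}{q_z}+\!\sum_{z\,\rm dark}\!\langle\phi_j|M_z|\phi_j\rangle\Big],
\label{F}
\end{equation}
with integrals in place of sums for a continuous record. One has $0\le F\le m$. If weak coherent amplitudes $\alpha_j$ are fed into the entangler, the first term equals $\sum_{j,z}|\partial q_z/\partial\alpha_j|^2/q_z$, the Fisher information of the record about them. For heterodyne detection the dark term vanishes.

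Our first result generalizes Eq.~(\ref{old}). (Complete proofs are in the supplementary material, SM.)

{\it Result 1. For every entangler and every rank-one measurement $M$ on $b$, in particular for environmental monitoring,}
\begin{equation}
W(M)=[\,F(M)-m_b+o(1)\,]\;\bar n\hbar\omega\qquad(T\to0).
\label{law}
\end{equation}

Now give a demon $k$ copies of $\rho$ and allow any joint measurement on the $k$ cavities $b$. Let $W_k$ be the supremum of the work per copy, and let $W_\infty=\lim_k W_k=\sup_kW_k$. The main result of the paper is the following.

{\it Result 2. For every entangler,}
\begin{equation}
W_k=[\,F^*-m_b+o(1)\,]\;\bar n\hbar\omega,\qquad F^*=\sup_M F(M),
\label{main}
\end{equation}
{\it where the supremum is over measurements with countably many outcomes on a single copy. The error $o(1)$ tends to zero as $T\to0$ uniformly in $k=1,2,\dots,\infty$.}

We assume nothing about Gaussianity, Schmidt rank, or the energy that $U$ injects. A regularized entropy optimization is thus reduced to a one-copy optimization at zero temperature. The next term of the expansion is of relative order $k_BT/\hbar\omega$, and there no such reduction holds.

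{\it Result 3. There are an entangler on finitely many modes and a constant $c>0$ such that $W_\infty-W_1\ge c\,\bar n k_BT$ at all sufficiently low temperatures.}

{\bf \small Why joint measurements do not help}.--- Result 1 has a simple reading. After a bright outcome the engine is almost pure. Each thermal photon is present with probability about $x$, and it adds entropy only through the component of the conditional state that is orthogonal to this pure state. These components have total weight $x(m-F)$ and cost $\ell$ nats per unit weight. A dark outcome reveals that a photon was present, so the factor $\ell$ does not arise.

This reasoning fails when $k\gg1/x$, since many photons are then present at once. For Result 2 we purify the thermal noise by a reference $R$, which has little entropy. On average over the copies, an engine is therefore almost independent of all the references, once we condition on measurements of other engines. This is the correlation-rounding idea of Refs.~\cite{rt,bh}. We then split the conditional entropy into nonnegative contributions labeled by a scale $t$, using the operator form of weak monotonicity~\cite{lkh}. The new step is to show that approximate independence forces almost every logarithmic scale between $x$ and $1/x$ to contribute the full single-copy amount (SM, Sec.~3).

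{\bf \small Light leaking from a cavity}.--- Let $U$ be Gaussian, and let $\sigma_b$ be the covariance matrix of $b$ in $|\psi\rangle$, with $1/2$ for the vacuum. For heterodyne detection the coefficient in Eq.~(\ref{law}) is
\begin{equation}
\xi=\Tr\big[\sigma_b(\sigma_b+\tfrac12)^{-1}\big]-m_b .
\label{gauss}
\end{equation}
The two-mode squeezer has $\sigma_b=\frac12\cosh 2r$, which returns Eq.~(\ref{old}).

Reference~\cite{ovali} also considers nonclassical light leaking from a cavity. Suppose that the cavity mode is squeezed by $r_0$ and that a fraction $0<\eta<1$ leaves through a mirror, whose other port is thermal. Then $2\sigma_b$ has eigenvalues $1-\eta+\eta e^{\pm2r_0}$, and
\begin{equation}
\xi=\frac{\eta(1-\eta)\sinh^2r_0}{1+\eta(2-\eta)\sinh^2r_0}<\frac12 .
\end{equation}
The entanglement diverges with $r_0$, yet the coefficient stays below one half.

{\bf \small Non-Gaussian entanglers}.--- Two examples with $m_a=m_b=1$ show that entanglement does not fix the work. First, let $U$ exchange $|1,0\rangle$ and $|0,2\rangle$ and leave the other Fock states alone. The state $\rho$ is separable, but $\xi=1$. The entangler has simply moved the thermal photon out of the engine.

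Second, let $U$ rotate the plane of $|0,0\rangle$ and $|1,1\rangle$ by $\pi/4$ and act trivially elsewhere. Now $|\psi\rangle$ carries one ebit. Environmental monitoring gives $\xi\simeq-0.19$, and $F^*=1$. By Result 2, no demon obtains a positive coefficient from this state, whatever the number of copies.

{\bf \small Entanglement and two-way work}.--- The first example gains in one direction only by losing in the other. Let $\xi_{a|b}$ be the coefficient for engine $a$ when $b$ is heterodyned, and let $\xi_{b|a}$ be the one with the roles exchanged.

{\it Result 4. If $U|{\bf 0}\rangle$ is a product state, then $\xi_{a|b}+\xi_{b|a}\le0$. If $m_a=m_b=1$ and $U|{\bf 0}\rangle$ is the two-mode squeezed vacuum with parameter $r$, then}
\begin{equation}
\tfrac12(\xi_{a|b}+\xi_{b|a})\le\tanh^2r
\label{twoway}
\end{equation}
{\it for every such $U$, with equality for the two-mode squeezer.}

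An entangler that treats the two cavities alike must therefore entangle the vacuum to give a positive coefficient. Moreover, Eq.~(\ref{old}) is the most that any such entangler can give if it produces the two-mode squeezed vacuum.

We close with three remarks. First, we have kept the bookkeeping of Ref.~\cite{ovali}. It presumes that the record is available for feedback, and it charges neither for $U$ nor for erasure. When the engine has finite mean energy, the work of assistance of Ref.~\cite{morris} differs from Eq.~(\ref{work}) by a term that does not depend on the measurement, so Result 2 applies to it after this shift. Second, the limit $T\to0$ is taken at fixed $U$. We claim no uniformity in $U$ and no rate of convergence. Third, Result 2 is also a statement about entanglement. The entanglement of formation of $\rho_{aR}$ and its regularization both equal $[m-F^*+o(1)]\,x\ln(1/x)$, for states of any rank and in infinite dimension.

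\onecolumngrid
\bigskip
\begin{center}{\bf Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Purification}

Asymptotic notation refers to $x\to0$ at fixed $U$. Put $w_0=(1-x)^m$ and $w_1=w_0x$, so that $1-w_0\le mx$. Note that $g(\bar n)=x\ell+O(x)$ and $k_BT\,\bar n\ell=\bar n\hbar\omega$. We purify $\rho$ by $m$ reference modes $R$,
\begin{equation}
|\Omega\rangle=\sum_{\bf n}\sqrt{w_{\bf n}}\;U|{\bf n}\rangle\otimes|{\bf n}\rangle_R,\qquad S(R)=m\,g(\bar n).
\end{equation}
We repeatedly use the fact that every decomposition of a state into countably many positive operators is produced by a measurement on a purifying system.

Let $s_k=k^{-1}\inf S(a^k|Z)$, the infimum being over all measurements on $b^k$. Then $W_k=k_BT[m_ag(\bar n)-s_k]$ and $s_k\le s_1$. We have
\begin{equation}
s_k=\frac1k\inf_{\rm finite}S(R^k|Z)=\frac1k E_F(\rho_{aR}^{\otimes k}),
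\label{sk}
\end{equation}
where ``finite'' means finitely many outcomes and $E_F$ is the entanglement of formation~\cite{koashi}.

Indeed, any record $Z$ can be refined to a record $Z'$ whose conditional states on $(aR)^k$ are pure. By concavity, $S(a^k|Z)\ge S(a^k|Z')=S(R^k|Z')$. Since $S(R^k)$ is finite, the martingale property of relative entropy~\cite{ohya} shows that $S(R^k|Z')$ is the infimum of $S(R^k|Z'')$ over finite coarse-grainings $Z''$ of $Z'$. Conversely, refining a finite measurement to rank one cannot increase $S(R^k|Z)$, and it makes this entropy equal to $S(a^k|Z)$.

Result 2 is therefore equivalent to $s_k=[m-F^*+o(1)]\,x\ell$, uniformly in $k$.

\section{A fixed measurement}

Let $M$ have countably many outcomes, or let it have the rank-one form $M(dz)=|z\rangle\langle z|\,\mu(dz)$. In the second case sums over $z$ denote integrals. Completing the square for each outcome gives
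\begin{equation}
m-F(M)=\inf_\lambda h(\lambda),\qquad 
h(\lambda)=\sum_j\sum_{z\,\rm bright}\big\|M_z^{1/2}\big(\phi_j-\lambda_j(z)\psi\big)\big\|^2 .
\label{mse}
\end{equation}
By truncation, the infimum may be restricted to bounded complex functions $\lambda_j$.

{\it Upper bound on the entropy.} Let $\hat r_j$ be the annihilation operators of $R$. Displaced thermal states maximize the entropy, so any state of $R$ obeys
\[
S\le m\,g\Big(\frac1m\sum_j\big\langle(\hat r_j-\beta_j)^\dagger(\hat r_j-\beta_j)\big\rangle\Big)
\]
for all complex $\beta_j$. Consider a set of outcomes of total probability $p$, with $\beta_j$ depending on the outcome. Let $u$ be the probability-weighted sum of the expectations above, summed over $j$ and over this set. By concavity the set contributes at most $mp\,g(u/mp)$ to $S(R|Z)$. This bound increases with $p$ and with $u$.

For the dark outcomes take $\beta_j=0$. Here $p\le mx$ and $u\le m\bar n$, so they contribute $O(x)$.

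For the bright outcomes take $\beta_j=\sqrt x\,\lambda_j(z)$ with bounded $\lambda_j$. Let $\hat c_j^\dagger$ be the creation operator of mode $j$ conjugated by $U$. Then $\hat r_j\Omega=\sqrt x\,\hat c_j^\dagger\Omega$, and so
\[
\frac ux=\sum_j\sum_{z\,\rm bright}\big\|M_z^{1/2}\big(\hat c_j^\dagger-\lambda_j(z)\big)\Omega\big\|^2\longrightarrow h(\lambda).
\]
The limit holds because $\Omega\to\psi\otimes|{\bf 0}\rangle$ and $\hat c_j^\dagger\Omega\to\phi_j\otimes|{\bf 0}\rangle$ in norm. The bright outcomes thus contribute at most $m\,g(u/m)=[h(\lambda)+o(1)]x\ell$. With Eqs.~(\ref{mse}) and (\ref{sk}) we obtain
\begin{equation}
\limsup\frac{S(R|Z)}{x\ell}\le m-F(M),\qquad\text{and hence}\qquad \limsup\frac{s_1}{x\ell}\le m-F^* .
\label{upper}
\end{equation}

{\it Lower bound for rank one.} Now $S(a|Z)=S(R|Z)$. Put $\psi_z=\langle z|\psi\rangle$ and $\phi_{jz}=\langle z|\phi_j\rangle$. The function $\hat S(\sigma)=(\Tr\sigma)\,S(\sigma/\Tr\sigma)$ is nonnegative, homogeneous and superadditive on positive operators. The unnormalized conditional state $\sigma_z$ of $a$ therefore satisfies
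\[
\hat S(\sigma_z)\ge w_0\sum_j\hat S\Big(\frac1m|\psi_z\rangle\langle\psi_z|+x\,|\phi_{jz}\rangle\langle\phi_{jz}|\Big).
\]
Fix a bright $z$. The two eigenvalues in the $j$th term are $q_z/m+O(x)$ and $x\,h_j(z)+O(x^2)$, where $h_j(z)=\|\phi_{jz}\|^2-|\langle\psi_z|\phi_{jz}\rangle|^2/q_z$. This term, divided by $x\ell$, tends to $h_j(z)$. Fatou's lemma gives
\[
\liminf\frac{S(a|Z)}{x\ell}\ge\sum_j\sum_{z\,\rm bright}h_j(z)=m-F(M).
\]
Together with Eq.~(\ref{upper}), this proves Result 1.

\section{Joint measurements}

In view of Eq.~(\ref{upper}) and $s_k\le s_1$, it remains to bound $s_k$ from below, uniformly in $k$. We need two lemmas.

\subsection{Resolving the entropy into scales}

The positivity of $D_t$ in the first lemma is a form of the operator inequality of Ref.~\cite{lkh}. We prove it by the variational method of Ref.~\cite{kosaki}, which also covers infinite dimension. Estimate (\ref{testbound}) is the additional ingredient that we need.

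{\bf Lemma 1.} {\it Let $\Xi=\sum_{\bf n}|{\bf n}\rangle_R\otimes\Xi_{\bf n}$ be a unit vector on $REBE'$ with $S(R)$, $S(E)$ and $S(E')$ finite. Restrict $E$ and $E'$ to the supports of their states. There are operators $0\le D_t\le1$ on $EBE'$ such that}
\begin{equation}
S(R|E)+S(R|E')=\sum_{\bf n}\int_0^\infty\frac{dt}{t}\,\langle\Xi_{\bf n}|D_t|\Xi_{\bf n}\rangle .
\label{scales}
\end{equation}
{\it Let $Y$ be a bounded operator on $B$, and suppose that $|\langle\Xi|Y^\dagger O|\Xi\rangle|\le\gamma\|O\|$ for all bounded $O$ on $REE'$. Then, for both $D=D_t$ and $D=D_{1/t}$,}
\begin{equation}
\langle Y\Xi_{\bf 0}|(1-D)|Y\Xi_{\bf 0}\rangle\le\tfrac12\sqrt t\,\gamma\|Y\|+\|Y\|^2/t .
\label{testbound}
\end{equation}

{\it Proof.} Define
\[
N_t=\frac{t\rho_{BE'}}{t\rho_{BE'}+\rho_E},\qquad N_t'=\frac{t\rho_{E'}}{t\rho_{E'}+\rho_{EB}},\qquad D_t=N_t'-N_t .
\]
Each fraction involves commuting operators and has an injective denominator, so $0\le N_t,N_t'\le1$.

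Let $p_e$ and $\tilde p_f$ be the eigenvalues of $\rho_E$ and $\rho_{BE'}$, with eigenvectors $|e\rangle$ and $|f\rangle$. Write the Schmidt decomposition $\Xi=\sum_f\sqrt{\tilde p_f}\,|\hat f\rangle_{RE}|f\rangle$. For a bounded map $A$ from $RE$ to $E$, put $A_{ef}=\langle e|A|\hat f\rangle$. The vector $A\Xi$ has components $\sqrt{\tilde p_f}A_{ef}$. Also $\Tr(A^\dagger\rho_EA)\ge\sum_{ef}p_e|A_{ef}|^2$, with equality if $A$ vanishes on the complement of the vectors $|\hat f\rangle$. Maximizing entry by entry gives, for every vector $v$ on $EBE'$,
\[
\langle v|N_t|v\rangle=\sup_A\Big\{2\re\langle v|A\Xi\rangle-\|A\Xi\|^2-t^{-1}\Tr(A^\dagger\rho_EA)\Big\}.
\]
The supremum is approached by finite matrices. The same formula holds for $N_t'$, with $E$ replaced by $EB$. In that formula $A\otimes1_B$ is admissible and has the same value as $A$ has here. Hence $N_t\le N'_t$, that is, $0\le D_t\le1$.

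Since $\Xi$ is pure,
\[
S(R|E)=\langle\Xi|\ln\rho_E-\ln\rho_{BE'}|\Xi\rangle,\qquad S(R|E')=\langle\Xi|\ln\rho_{E'}-\ln\rho_{EB}|\Xi\rangle .
\]
Insert $\ln y=\int_0^\infty\frac{dt}t\big[\frac{y}{y+t}-\frac1{1+t}\big]$. For fixed $y$ the integrand has constant sign, and all entropies involved are finite, so the integrals converge absolutely. Adding the two expressions gives Eq.~(\ref{scales}).

Put $\theta=Y\Xi_{\bf 0}$. We have $1-D_t=N_t+(1-N_t')$, and we bound the two terms in turn.

The arithmetic--geometric mean inequality gives
\[
\langle\theta|N_t|\theta\rangle\le\frac{\sqrt t}2\sum_{ef}\sqrt{\tilde p_f/p_e}\;|\theta_{ef}|^2 .
\]
View vectors as matrices with row index $e$ and column index $f$. Since $\Xi_{\bf 0}\Xi_{\bf 0}^\dagger\le\rho_E$, the matrix $\rho_E^{-1/2}\Xi_{\bf 0}$ is a contraction. The operator $Y$ acts on the column index. Hence the map $A$ with $A_{ef}=\theta_{ef}/\sqrt{p_e}$ for $\tilde p_f>0$, and zero elsewhere, has norm at most $\|Y\|$. The sum above equals $\langle\theta|A\Xi\rangle=\langle\Xi|Y^\dagger O|\Xi\rangle$, where $O=|{\bf 0}\rangle_R\otimes A$ acts on $RE$. It is therefore at most $\gamma\|Y\|$.

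Next view vectors as matrices with rows in $EB$ and columns in the eigenbasis of $\rho_{E'}$. Now $\Xi_{\bf 0}\rho_{E'}^{-1/2}$ is a contraction, so in the Hilbert--Schmidt norm
\[
\langle\theta|(1-N_t')|\theta\rangle\le t^{-1}\big\|\rho_{EB}^{1/2}\,Y\,\Xi_{\bf 0}\,\rho_{E'}^{-1/2}\big\|_2^2\le\|Y\|^2/t .
\]
This proves Eq.~(\ref{testbound}) for $D_t$. Exchanging $E$ and $E'$ turns $N_t$ into $1-N'_{1/t}$ and $N'_t$ into $1-N_{1/t}$. It therefore turns $D_t$ into $D_{1/t}$, which gives the other case. $\square$

\subsection{Finitely many tests suffice}

Let $Y_1=0,Y_2,Y_3,\dots$ list the operators on $a$ whose Fock matrices have finitely many nonzero entries, all in $\mathbb Q+i\mathbb Q$. Consider a tuple $v=(v_0,\dots,v_m)$ of vectors in $\mathcal H_a\otimes\mathcal H'$, where $\mathcal H'$ is any separable Hilbert space. If $v_0\ne0$, define
\begin{equation}
\bar Y_d=Y_d-\frac{\langle v_0|Y_d|v_0\rangle}{\|v_0\|^2},\qquad 
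u_K(v)=\sum_{j=1}^m\max_{d\le K}\Big[2\re\langle\bar Y_dv_0|v_j\rangle-\|\bar Y_dv_0\|^2\Big].
\label{uK}
\end{equation}
If $v_0=0$, set $\bar Y_d=0$ and $u_K=0$. With $v^*=(\psi,\phi_1,\dots,\phi_m)$, let
\[
\Lambda_K=\inf_{M}\sum_c u_K\big(M_c^{1/2}v^*\big),
\]
the infimum being over finite measurements $\{M_c\}$ on $b$.

{\bf Lemma 2.} {\it $\Lambda:=\sup_K\Lambda_K\ge m-F^*$.}

{\it Proof.} The number $u_K(v)$ depends only on the positive operator
\[
G(v)=\sum_{i,j=0}^m\Tr_{\mathcal H'}|v_i\rangle\langle v_j|\otimes|i\rangle\langle j|
\]
on $\mathcal H_a\otimes\mathbb C^{m+1}$. As a function of $G$ it is homogeneous of degree one and lies between $0$ and $\Tr G$. It is continuous in trace norm. At $v_0=0$ this follows because each bracket in Eq.~(\ref{uK}) is $O(\|v_0\|)$.

Let $P$ be the support projector of $\Tr_a|v_0\rangle\langle v_0|$. By the Schmidt decomposition, the vectors $Y_dv_0$ are dense in $\mathcal H_a\otimes P\mathcal H'$. The vectors $\bar Y_dv_0$ are then dense in the orthogonal complement of $v_0$ in this space. So $u_K$ increases to
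\[
u_\infty(v)=\sum_j\|Pv_j-\lambda_jv_0\|^2,\qquad\lambda_j=\langle v_0|v_j\rangle/\|v_0\|^2 ,
\]
where we put $\lambda_j=0$ if $v_0=0$.

Let $\mathcal P$ be the set of positive Borel measures $\nu$ on the density operators of $\mathcal H_a\otimes\mathbb C^{m+1}$ with $\int G\,d\nu=G(v^*)$. Each has total mass $m+1$. The set of probability measures on states with a given barycenter is weakly compact~\cite{holevo}, so $\mathcal P$ is weakly compact.

A finite measurement defines an element of $\mathcal P$: put mass $\Tr G_c$ at $G_c/\Tr G_c$, where $G_c=G(M_c^{1/2}v^*)$. Hence the closed sets $\{\nu\in\mathcal P:\int u_K\,d\nu\le\Lambda\}$ are nonempty. They decrease with $K$, so they have a common element $\nu$. By monotone convergence, $\int u_\infty\,d\nu\le\Lambda$.

We now turn $\nu$ into a measurement. Represent each $G$ by the tuple $v$ obtained from its canonical purification $G^{1/2}$, which is continuous in $G$. Then $Pv$ is Borel in $G$, because the support projector of $\sigma$ is the strong limit of $\sigma(\sigma+1/n)^{-1}$. Fix $\epsilon>0$. Partition the density operators into countably many Borel cells $c\ge1$, on each of which every $\lambda_j$ stays within $\epsilon$ of a constant $\lambda_j(c)$. Then
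\[
G(v^*)=\int G\big((1-P)v\big)\,d\nu+\sum_{c\ge1}\int_cG(Pv)\,d\nu .
\]
The system $b$ purifies $G(v^*)$, so this decomposition is produced by a measurement $\{M_0,M_1,\dots\}$ on $b$. Outcome $0$ is dark, since $(1-P)v_0=0$. Equation~(\ref{mse}) now gives
\[
m-F^*\le\sum_j\sum_{c\ge1}\int_c\|Pv_j-\lambda_j(c)v_0\|^2d\nu\le\int u_\infty\,d\nu+m\epsilon^2\le\Lambda+m\epsilon^2 .
\]
In the middle step we used $Pv_j-\lambda_jv_0\perp v_0$ and $\int\|v_0\|^2d\nu=1$. Let $\epsilon\to0$. $\square$

\subsection{Proof of Result 2}

Fix $K$ and put $\kappa=\max_{d\le K}\|Y_d\|$. Define a finite measurement $\{Q_y\}$ on $a$ as follows. Choose uniformly one of the $2K$ Hermitian real and imaginary parts of $Y_1,\dots,Y_K$, measure it, and record both the choice and the result. Then
\begin{equation}
Y_d=\sum_y\zeta_d(y)Q_y,\qquad|\zeta_d(y)|\le2K\kappa\qquad(d\le K).
\label{zeta}
\end{equation}

{\it Approximate independence.} Take any $k$ and any finite measurement on $b^k$, with record $Z$. For the purpose of the proof, apply $\{Q_y\}$ to each $a_i$ and call the result $y_i$. Put $I_i=I(y_i:R^k|Z\,y_{>i})$. The $y_i$ are classical, so the chain rule gives
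\begin{equation}
\frac1k\sum_iI_i=\frac1kI(y_1\dots y_k:R^k|Z)\le\frac1kS(R^k)=m\,g(\bar n).
\label{rounding}
\end{equation}

{\it One copy at a time.} Fix $i$. Implement the measurement on $b^k$ and the measurements on $a_{>i}$ by isometries, and make two further copies $Z_1,Z_2$ of the record. Set
\[
R=R_i,\qquad E=R_{<i}Z_1,\qquad E'=R_{>i}Z_2,\qquad B=a_iX,
\]
where $X$ contains everything else. In particular $X$ holds $c=(Z,y_{>i})$ in a register with projectors $\Pi_c$.

Appending the other copies and applying these isometries is an isometry $V$ from $b_i$ to $EE'X$. The global vector is $\Xi=V\Omega$, so
\[
\Xi_{\bf 0}=\sqrt{w_0}\,V\psi,\qquad\Xi_{1_j}=\sqrt{w_1}\,V\phi_j .
\]
The operators $M_c=V^\dagger\Pi_cV$ form a finite measurement on $b$.

For each $c$ and $j$, let $\bar Y_{c,j}$ be a maximizer in Eq.~(\ref{uK}) for the tuple $M_c^{1/2}v^*$. Define
\[
Y^{(j)}=\sum_c\bar Y_{c,j}\otimes\Pi_c,\qquad\theta_j=Y^{(j)}V\psi .
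\]
The operator $Y^{(j)}$ acts on $B$ and has norm at most $2\kappa$. By construction,
\begin{equation}
\sum_j\Big[2\re\langle\theta_j|V\phi_j\rangle-\|\theta_j\|^2\Big]=\sum_cu_K\big(M_c^{1/2}v^*\big)\ge\Lambda_K .
\label{value}
\end{equation}

{\it The constant $\gamma$.} Let $O$ be a contraction on $REE'=R^kZ_1Z_2$. Then
\[
\langle\Xi|Y^{(j)\dagger}O|\Xi\rangle=\sum_c\Pr(c)\,\Tr\big[\rho_c\,(\bar Y_{c,j}^\dagger\otimes O_c)\big].
\]
Here $\rho_c$ is the state of $a_iR^k$ given $c$, and the contraction $O_c$ on $R^k$ is the diagonal block of $O$ selected by the record. Split each trace into a covariance and a product of means.

The covariance is unchanged by the centering in Eq.~(\ref{uK}). By Eq.~(\ref{zeta}), it is at most $2K\kappa$ times the trace norm of the difference between the conditional state of $y_iR^k$ and the product of its marginals. By Pinsker's and Jensen's inequalities, the covariances contribute at most $2K\kappa\sqrt{2I_i}$.

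The products of means contribute at most $\sum_c|\Tr[\rho\,(\bar Y_{c,j}\otimes M_c)]|$. The term $w_0|\psi\rangle\langle\psi|$ of $\rho$ drops out because of the centering. What remains is at most $2\kappa(1-w_0)$. So Lemma 1 applies to each $Y^{(j)}$ with
\[
\gamma_i=2K\kappa\sqrt{2I_i}+2\kappa mx .
\]
By Eq.~(\ref{rounding}) and Jensen's inequality, $k^{-1}\sum_i\gamma_i=O(\sqrt{x\ell})$. Here and below, the constants depend only on $K$ and $m$.

{\it Summing over scales.} Let $\ell$ be large, let $\ell\le t\le1/(x\ell^2)$, and let $D$ be $D_t$ or $D_{1/t}$. Equation~(\ref{testbound}) gives
\[
\langle\theta_j|(1-D)|\theta_j\rangle\le\epsilon_i^2:=\frac1{w_0}\Big[\frac{\kappa\gamma_i}{\sqrt x\,\ell}+\frac{4\kappa^2}{\ell}\Big],\qquad\frac1k\sum_i\epsilon_i=O(\ell^{-1/4}).
\]
Since $0\le D\le1$, we have $\|(1-D)\theta_j\|\le\epsilon_i$. Expanding $\|D^{1/2}(V\phi_j-\theta_j)\|^2\ge0$ yields
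\[
\langle V\phi_j|D|V\phi_j\rangle\ge2\re\langle\theta_j|D|V\phi_j\rangle-\langle\theta_j|D|\theta_j\rangle\ge2\re\langle\theta_j|V\phi_j\rangle-\|\theta_j\|^2-2\epsilon_i .
\]
Every term of Eq.~(\ref{scales}) is nonnegative. We keep only the one-photon terms, and only the scales $t$ and $1/t$ with $t$ in the range above. Each of these two ranges has logarithmic length $\ell-3\ln\ell$. With Eq.~(\ref{value}),
\[
S(R_i|R_{<i}Z)+S(R_i|R_{>i}Z)\ge2w_1(\ell-3\ln\ell)(\Lambda_K-2m\epsilon_i).
\]
By the chain rule, the left side sums over $i$ to $2S(R^k|Z)$. Equation~(\ref{sk}) then gives
\begin{equation}
s_k\ge w_1(\ell-3\ln\ell)\big[\Lambda_K-O(\ell^{-1/4})\big]\qquad\text{for every }k .
\end{equation}
Thus $\liminf_{x\to0}\inf_ks_k/(x\ell)\ge\Lambda_K$ for every $K$. Lemma 2 and Eq.~(\ref{upper}) complete the proof. $\square$

\section{A collective gain at the next order}

There are a finite-dimensional state $\sigma_{A_0R_0}$ and an integer $k_0$ with $E_F(\sigma^{\otimes k_0})<k_0E_F(\sigma)$~\cite{shor,hastings}. We may assume that $\sigma_{R_0}$ is maximally mixed. To arrange this, apply a uniformly random Weyl unitary to $R_0$ and store its label in $A_0$. This step can be done and undone by local operations and classical communication, so it preserves $E_F$ on all tensor powers.

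Let $m=\dim R_0\ge2$, and choose any split with $m_a,m_b\ge1$. Purify $\sigma$ as $m^{-1/2}\sum_j\phi_j\otimes|j\rangle$, with orthonormal $\phi_j\in A_0\otimes B_0$ and finite-dimensional $B_0$. Embed $A_0$ in $\mathcal H_a$, and embed $B_0$ in $\mathcal H_b$ orthogonally to the vacuum. Choose a unitary with $U|{\bf 0}\rangle=|{\bf 0}\rangle$ and $U|1_j\rangle=\phi_j$.

Measuring the total photon number of $R$ is local, and it turns $\rho_{aR}$ into $\sigma$ with probability $mw_1$. Monotonicity of $E_F$ gives
\[
s_1\ge mw_1E_F(\sigma).
\]

With many copies, first measure on each $b$ the projector $\Pi$ onto $B_0$. The outcome $1-\Pi$ removes all one-photon terms of $\Omega$. The probability-weighted photon number of $R$ is then $O(x^2)$, so this outcome contributes $O(x^2\ell)$ to the entropy of $R$.

The outcome $\Pi$ has probability $mx+O(x^2)$. Its normalized state converges to the purification of $\sigma$, and the mean photon number of $R$ stays bounded. Group the copies with this outcome into blocks of size $k_0$. On each block apply a finite measurement that attains $E_F(\sigma^{\otimes k_0})$. Entropy is continuous at bounded mean photon number~\cite{wehrl}, so each block contributes $E_F(\sigma^{\otimes k_0})+o(1)$. The one incomplete block is negligible as $k\to\infty$. By Eq.~(\ref{sk}),
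\[
\lim_{k\to\infty}s_k\le mx\big[E_F(\sigma^{\otimes k_0})/k_0+o(1)\big].
\]
Result 3 follows for any positive $c<m[E_F(\sigma)-E_F(\sigma^{\otimes k_0})/k_0]$. $\square$

\section{Heterodyne monitoring}

The Husimi function of $b$ in the state $\psi$ is real analytic and not identically zero. Almost every heterodyne outcome $\beta$ is therefore bright. Let $\hat\psi_\beta$ be the normalized vector $\langle\beta|\psi\rangle$. Then
\begin{equation}
F=\sum_j\langle\phi_j|\Theta_b|\phi_j\rangle,\qquad\Theta_b=\int\frac{d^{2m_b}\beta}{\pi^{m_b}}\,|\hat\psi_\beta\rangle\langle\hat\psi_\beta|\otimes|\beta\rangle\langle\beta| .
\label{Theta}
\end{equation}
Test operators of this kind are familiar from state verification~\cite{liu}.

{\it Gaussian entanglers.} Let $L$ consist of the $b$ rows of the symplectic matrix of $U$, so that $\sigma_b=LL^T/2$. A coherent input $\alpha$ shifts the mean of the record by $\sqrt2\,L(\re\alpha,\operatorname{Im}\alpha)^T$. The record is Gaussian with covariance $\sigma_b+\frac12$. Since $\partial_\alpha=\frac12(\partial_{\re\alpha}-i\partial_{\operatorname{Im}\alpha})$,
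\[
F=\tfrac12\Tr\big[L^T(\sigma_b+\tfrac12)^{-1}L\big]=\Tr\big[\sigma_b(\sigma_b+\tfrac12)^{-1}\big],
\]
which gives Eq.~(\ref{gauss}).

{\it The two examples.} In the first, $\Theta_b=|0\rangle\langle0|\otimes1$ and the $\phi_j$ are $|0,2\rangle$ and $|0,1\rangle$. Hence $F=2$.

In the second, $\psi=(|0,0\rangle+|1,1\rangle)/\sqrt2$ and the $\phi_j$ are $|1,0\rangle$ and $|0,1\rangle$. A dark outcome contributes nothing. A bright outcome with Fock matrix elements $M_{nn'}$ contributes
\[
\frac{2|M_{01}|^2}{M_{00}+M_{11}}\le\frac{M_{00}+M_{11}}2 .
\]
So $F\le1$, with equality for a basis containing $(|0\rangle\pm|1\rangle)/\sqrt2$. For heterodyne detection,
\[
F=\int_0^\infty\frac{2y\,e^{-y}}{1+y}\,dy=2-2eE_1(1)\simeq0.81,
\]
where $E_1$ is the exponential integral.

{\it Proof of Result 4.} Define $\Theta_a$ by exchanging the cavities in Eq.~(\ref{Theta}). Then
\[
\xi_{a|b}+\xi_{b|a}=\sum_j\langle\phi_j|\Theta_a+\Theta_b|\phi_j\rangle-m ,
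\]
and every $\phi_j$ is orthogonal to $\psi$.

If $\psi=\psi_a\otimes\psi_b$, then $\Theta_b=|\psi_a\rangle\langle\psi_a|\otimes1$ and $\Theta_a=1\otimes|\psi_b\rangle\langle\psi_b|$. These are commuting projectors with product $|\psi\rangle\langle\psi|$. Their sum is at most $1$ on $\psi^\perp$, which proves the first claim.

Now let $\psi=\hat S|0,0\rangle$, where $\hat S^\dagger\hat a\hat S=\hat a\cosh r+\hat b^\dagger\sinh r$ and likewise with $\hat a$ and $\hat b$ exchanged. Then $\hat\psi_\beta$ is the coherent state $|\beta^*\tanh r\rangle$. Commuting the displacement operators $\hat D$ through $\hat S^\dagger$ gives
\[
\hat S^\dagger|\beta^*\tanh r,\beta\rangle=\hat D_b(\beta/\cosh r)\,\hat S^\dagger|0,0\rangle .
\]
We use $\int\frac{d^2\beta}\pi\hat D(\beta)\,\sigma\,\hat D^\dagger(\beta)=(\Tr\sigma)\,1$ on mode $b$. The marginal of $\hat S^\dagger|0,0\rangle$ on $a$ is $(\tanh r)^{2\hat a^\dagger\hat a}/\cosh^2r$, so $\hat S^\dagger\Theta_b\hat S=(\tanh r)^{2\hat a^\dagger\hat a}$. By symmetry,
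\[
\hat S^\dagger(\Theta_a+\Theta_b)\hat S=(\tanh r)^{2\hat a^\dagger\hat a}+(\tanh r)^{2\hat b^\dagger\hat b}.
\]
On the complement of the vacuum, the largest eigenvalue is $1+\tanh^2r$. It is attained on $|1,0\rangle$ and $|0,1\rangle$. This proves Eq.~(\ref{twoway}), with equality for $U=\hat S$. $\square$

\begin{thebibliography}{99}
\bibitem{maruyama} K. Maruyama, F. Nori, and V. Vedral, Rev. Mod. Phys. {\bf 81}, 1 (2009).
\bibitem{manzano} G. Manzano, F. Plastina, and R. Zambrini, Phys. Rev. Lett. {\bf 121}, 120602 (2018).
\bibitem{morris} B. Morris, L. Lami, and G. Adesso, Phys. Rev. Lett. {\bf 122}, 130601 (2019).
\bibitem{brunelli} M. Brunelli, M. G. Genoni, M. Barbieri, and M. Paternostro, Phys. Rev. A {\bf 96}, 062311 (2017).
\bibitem{cuzminschi} M. Cuzminschi, A. Zubarev, and A. Isar, Sci. Rep. {\bf 11}, 24286 (2021).
\bibitem{kua} K. H. Kua, A. Serafini, and M. G. Genoni, arXiv:2506.22288.
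\bibitem{ovali} R. V. Ovali, S. Ullah, M. G\"unay, and M. E. Tasgin, {\it Environmental-induced work extraction}, arXiv:2310.17809.
\bibitem{zurek} W. H. Zurek, S. Habib, and J. P. Paz, Phys. Rev. Lett. {\bf 70}, 1187 (1993).
\bibitem{pirandola} S. Pirandola, G. Spedalieri, S. L. Braunstein, N. J. Cerf, and S. Lloyd, Phys. Rev. Lett. {\bf 113}, 140405 (2014).
\bibitem{koashi} M. Koashi and A. Winter, Phys. Rev. A {\bf 69}, 022309 (2004).
\bibitem{adesso} G. Adesso, {\it Optimality of Gaussian entanglement of formation}, arXiv:2608.01909.
\bibitem{gao} Y. Gao and G. Adesso, {\it Entanglement cost and classical capacity of multimode Gaussian states and channels}, arXiv:2611.22915.
\bibitem{shor} P. W. Shor, Commun. Math. Phys. {\bf 246}, 453 (2004).
\bibitem{hastings} M. B. Hastings, Nat. Phys. {\bf 5}, 255 (2009).
\bibitem{ahw} G. G. Amosov, A. S. Holevo, and R. F. Werner, {\it On some additivity problems in quantum information theory}, arXiv:math-ph/0003002.
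\bibitem{lownoise} {\it Classical capacity of low-noise quantum channels}, arXiv:2612.28529.
\bibitem{rt} P. Raghavendra and N. Tan, in {\it Proceedings of the 23rd ACM--SIAM Symposium on Discrete Algorithms} (2012), p. 373.
\bibitem{bh} F. G. S. L. Brand\~ao and A. W. Harrow, Commun. Math. Phys. {\bf 342}, 47 (2016).
\bibitem{lkh} T.-C. Lin, I. H. Kim, and M.-H. Hsieh, {\it A new operator extension of strong subadditivity of quantum entropy}, arXiv:2211.13372.
\bibitem{ohya} M. Ohya and D. Petz, {\it Quantum Entropy and Its Use} (Springer, Berlin, 1993).
\bibitem{kosaki} H. Kosaki, J. Operator Theory {\bf 16}, 335 (1986).
\bibitem{holevo} A. S. Holevo and M. E. Shirokov, Theory Probab. Appl. {\bf 50}, 86 (2006).
\bibitem{wehrl} A. Wehrl, Rev. Mod. Phys. {\bf 50}, 221 (1978).
\bibitem{liu} Y.-C. Liu, J. Shang, and X. Zhang, Phys. Rev. Research {\bf 3}, L042004 (2021).
\end{thebibliography}

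\end{document}
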